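\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\newdefinition{ques}{Question}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\begin{frontmatter}
\title{The complexity of recognising commuting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arvind, Cameron, Ma and Maslova showed that time $2^{O(\log^3n)}$ suffices to
decide whether an $n$-vertex graph is the commuting graph of a group, and
conjectured that polynomial time suffices for cographs and for chordal graphs.
We reduce 3-SAT with $M$ clauses to this problem, using graphs which belong to
both classes and have only $2^{O(M^{1/3}\log^{7/3}M)}$ vertices. This has two
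consequences.
\begin{enumerate}
\item The conjecture is false for both classes, unless 3-SAT can be solved in
time $2^{M^{1/3+o(1)}}$.
\item The exponent $3$ is best possible, even for these classes, unless 3-SAT
can be solved in time $2^{O(M^{1-\delta})}$ for some $\delta>0$.
\end{enumerate}
\end{abstract}
\end{frontmatter}

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ has the elements
of $G$ as its vertices, two of them being joined when they commute. It goes
back to Brauer and Fowler~\cite{BF}, and it can carry a great deal of
information: Solomon and Woldar~\cite{SW} proved that it determines $G$
whenever $G$ is simple. Giudici and Kuzma~\cite{GK} studied which graphs
arise from groups and semigroups in this way. Our subject is the algorithmic
form of that problem, raised by Arvind and Cameron~\cite{AC}.

\begin{ques}
How hard is it to decide whether a given $n$-vertex graph is isomorphic to
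$\Gamma(G)$ for some group $G$?
\end{ques}

Arvind, Cameron, Ma and Maslova~\cite{ACMM} gave an algorithm with running time
$2^{O(\log^3n)}$, which lists the groups of order $n$ and applies Babai's
isomorphism test~\cite{Babai} to their commuting graphs. They asked whether
polynomial time is enough for perfect graphs, cographs or chordal graphs, and
conjectured that it is for the last two classes. They also suggested that
restricting to nilpotent groups might help. We show that none of these
restrictions lowers the exponent $3$, unless satisfiability is much easier than
it is known to be.

\begin{theorem}\label{main}
There is a deterministic algorithm which takes a $3$-CNF formula $\Phi$ with
$M\ge2$ clauses and, in time $2^{O(M^{1/3}\log^{7/3}M)}$, constructs a graph
$X$ with the following properties.
\begin{itemize}
\item[(a)] $X$ is both a cograph and a chordal graph.
\item[(b)] If $\Phi$ is satisfiable, then $X$ is the commuting graph of a
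$2$-group of nilpotency class $2$.
\item[(c)] If $\Phi$ is unsatisfiable, then $X$ is not the commuting graph of
any group.
\end{itemize}
If $X$ is only required to be chordal, then time $2^{O((M\log M)^{1/3})}$
suffices.
\end{theorem}

The running time bounds the number of vertices of $X$, so we obtain the
following at once.

\begin{cor}\label{cor}
Let $\gamma\ge1$. Suppose that commuting graphs can be recognised in time
$2^{O(\log^\gamma n)}$ among the graphs which are both cographs and chordal.
Then $3$-SAT can be solved in time $2^{O((M\log^7M)^{\gamma/3})}$. The same
holds for recognising the commuting graphs of nilpotent groups.
\end{cor}

Taking $\gamma=1$, a polynomial algorithm for any one of the three classes of
graphs would solve 3-SAT in time $2^{M^{1/3+o(1)}}$. Any $\gamma<3$ would
contradict the following hypothesis.
\begin{itemize}
\item[(H)] There is no $\delta>0$ for which 3-SAT with $M$ clauses can be
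solved in time $2^{O(M^{1-\delta})}$.
\end{itemize}
So, under (H), the infimum of the attainable exponents $\gamma$ is exactly $3$,
for each of the three classes and for all graphs.

Some hypothesis is needed here. The recognition problem is in NP, so an
unconditional disproof of the conjecture would show that
$\mathrm{P}\ne\mathrm{NP}$. We do not assume the Exponential Time Hypothesis,
whose refutation has recently been announced~\cite{OpenAI}. The new algorithms
for 3-SAT on $N$ variables have exponents such as
$O(N\log\log N/\sqrt{\log N})$ (see the discussion in~\cite{Maj}), and we know
of none which contradicts (H).

\medskip

\noindent\textbf{Related work.} We know of no earlier hardness result for the
recognition problem. The closest work is that of Das, Dey and
Ghosh~\cite{DDG}. They showed that no isomorphism-invariant problem on
commuting graphs is NP-complete unless $\mathrm{EXP}=\mathrm{NEXP}$, and proved
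hardness results for weighted and coloured power graphs. By contrast with
Corollary~\ref{cor}, a polynomial algorithm for isomorphism of groups has been
announced by Qiao and Zhang~\cite{QZ}.

Several of our tools are borrowed. Routing networks were used to give
constraint systems a regular shape by Polishchuk and Spielman~\cite{PS}, among
others. Encoding equations by configurations of subspaces goes back to von
Staudt; see~\cite{KY} for a recent application. Groups of class $2$ were built
from graphs by Mekler~\cite{Mekler}, and have been used to produce unusual
commuting graphs by Giudici and Parker~\cite{GP}. The matrix in
Lemma~\ref{condense} is a random version of the rank-preserving maps of Gabizon
and Raz~\cite{GR}.

\medskip

In Section~\ref{sec-sets} we convert $\Phi$ into a family of subsets of a set,
which can all be made into subgroups precisely when $\Phi$ is satisfiable. The
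difficulty is that this family, and then the graph, must be written down
without knowing a satisfying assignment. Section~\ref{sec-chordal} treats
chordal graphs and Section~\ref{sec-cograph} treats cographs; the two sections
are independent. Section~\ref{sec-end} contains two short complements and the
problem which remains open.

\section{Preliminaries}

Logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$. Vector spaces are over
$\F_2$ unless another field is named, and $e_1,e_2,\ldots$ are standard basis
vectors. For vertices of a graph, $x\sim y$ means that $x$ and $y$ are equal or
adjacent. We put $\bar N(x)=\{y:y\sim x\}$, and call $x$ \emph{dominating} if
$\bar N(x)$ contains every vertex. A maximal clique of $\Gamma(G)$ is an abelian
subgroup, and $\bar N(g)$ is the centralizer of $g$.

A \emph{cograph} has no induced path on four vertices, and a \emph{chordal}
graph has no induced cycle of length greater than three. Graphs with both
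properties are called \emph{trivially perfect}. They are the graphs which can
be built from single vertices by taking disjoint unions and adding dominating
vertices~\cite{Wolk}.

The \emph{blow-up} $X[d]$ is obtained by replacing each vertex of $X$ by a
clique of size $d$, and each edge by all edges between the two cliques. It is
chordal, or trivially perfect, if $X$ is. Also $X[d]\cong X'[d]$ implies
$X\cong X'$, since a graph is determined by its classes of vertices with equal
closed neighbourhoods, their sizes, and the adjacencies between them.

For an alternating bilinear map $\beta:V\times V\to W$, let $\Gamma(\beta)$ be
the graph on $V$ in which $x\sim y$ when $\beta(x,y)=0$. Its closed
neighbourhoods are subspaces.

\begin{lemma}\label{group}
If $\beta\ne0$, then $\Gamma(\beta)[\,|V|^2]$ is the commuting graph of a
$2$-group of class~$2$.
\end{lemma}

\begin{proof}
The map $\beta$ takes fewer than $|V|^2$ non-zero values. A random linear map
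from $W$ to a space of size $|V|^2$ kills each of them with probability
$|V|^{-2}$, so some such map kills none. Thus we may assume that $|W|=|V|^2$.
Choose a basis of $V$ and put $\alpha(x,y)=\sum_{i<j}x_iy_j\beta(e_i,e_j)$. The
rule
\[(x,w)(y,w')=(x+y,\ w+w'+\alpha(x,y))\]
makes $V\times W$ a group, in which the commutator of $(x,w)$ and $(y,w')$ is
the central element $(0,\beta(x,y))$.\qed
\end{proof}

The next lemma is a classical fact about partitions of groups.

\begin{lemma}\label{partition}
Let the finite $2$-group $V$ be a union of subgroups of index at least $4$,
any two of which intersect trivially. Then $V$ is elementary abelian.
\end{lemma}

\begin{proof}
Let $P$ be the part containing a central involution $z$. If $g\notin P$, then
$g$ and $gz$ lie in different parts and have the same square, so $g^2=1$. For
$h\in P$ we therefore have $(gh)^2=1$, so $g$ inverts $h$. Choose $g,g'$ with
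$g,g',gg'\notin P$. Then $gg'$ both inverts and centralizes $h$, so $h^2=1$.\qed
\end{proof}

\begin{lemma}\label{fourier}
Let $L_1,\ldots,L_P$, with $P\ge2$, be subspaces of a finite vector space
$\Lambda$, not necessarily distinct. Let $\Lambda'$ be a subset with
$|\Lambda\setminus\Lambda'|\le|\Lambda|/(2P^2)$. If all elements of $\Lambda'$
lie in the same number of the $L_i$, then some element of $\Lambda'$ lies in no
$L_i$ with $L_i\ne\Lambda$.
\end{lemma}

\begin{proof}
Let $\nu(\lambda)$ be the number of $i$ with $\lambda\in L_i$, and let $\nu_0$
be its value on $\Lambda'$. If $L_i\ne\Lambda$, choose a non-trivial character
$\chi$ of $\Lambda$ which is trivial on $L_i$. The sum of $\chi$ over any $L_j$
is $0$ or $|L_j|$, and its sum over $\Lambda$ is $0$. Hence
\[|L_i|\le\sum_\lambda\chi(\lambda)\nu(\lambda)
=\sum_\lambda\chi(\lambda)(\nu(\lambda)-\nu_0)
\le P\,|\Lambda\setminus\Lambda'|\le\frac{|\Lambda|}{2P}.\]
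So the proper $L_i$ cover at most half of $\Lambda$, while $\Lambda'$ is more
than half.\qed
\end{proof}

We shall also quote two standard results. A \emph{switch on bit $h$} is a
permutation of $\{0,1\}^t$ which changes no bit other than the $h$th.

\begin{theorem}\label{quoted}
\begin{itemize}
\item[(a)] {\rm\cite{GJS}} From a $3$-CNF formula with $M$ clauses one can
construct in polynomial time a graph with $O(M)$ vertices and maximum degree at
most $4$, which is $3$-colourable if and only if the formula is satisfiable.
\item[(b)] {\rm\cite{Benes,Waksman}} Every permutation of $\{0,1\}^t$ is a
product of $2t-1$ switches, on bits $1,2,\ldots,t,\ldots,2,1$ in that order.
These can be found in time polynomial in $2^t$.
\end{itemize}
\end{theorem}

\section{Encoding a formula by a family of subsets}\label{sec-sets}

Throughout, $E=\F_2^2$. Its three non-zero elements will serve as colours.

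\subsection{Systems of equations}

Let $J$ be a finite set with five involutions $\pi_1,\ldots,\pi_5$ which
generate a transitive group. A \emph{system} on $J$ consists of some equations
$x+y+z=0$, each in three distinct variables, together with a proper subset
$S(x)$ of $J$ for each variable $x$ which occurs. A \emph{solution} assigns to
each $x$ a function $J\to E$ with support exactly $S(x)$, so that the equations
hold and
\begin{equation}\label{inv}
x\circ\pi_i=x\quad\hbox{whenever }\pi_iS(x)=S(x).
\end{equation}

\begin{lemma}\label{system}
From $\Phi$ one can construct in polynomial time a system with
$|J|=O((M\log M)^{1/3})$ and $O(|J|^2)$ equations, which has a solution if and
only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Take the graph of Theorem~\ref{quoted}(a), and add isolated vertices so that
its vertex set is $Q=\{0,1\}^t$, with $2^t=O(M)$. Split its edges greedily into
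seven matchings, and regard each matching as an involution $\alpha$ of $Q$.
Let $d$ be least with $2^{3d}\ge t2^t$. Write $Q=D\times I$, where
$D=\{0,1\}^d$ consists of the first $d$ bits. Let $\rho$ be the cyclic shift on
$D$, and let $\eta$ change the first bit.

Put $J=D\times\{0,1,2,3\}$, and call the four copies of $D$ \emph{registers}.
The five involutions make the exchanges
\[
\begin{gathered}
(j,0)\leftrightarrow(j,1),\qquad(j,1)\leftrightarrow(j,2),\qquad
(j,1)\leftrightarrow(j,3),\\
(j,2)\leftrightarrow(\rho j,0),\qquad(j,3)\leftrightarrow(\eta j,0)
\end{gathered}
\]
respectively, for all $j\in D$, and fix all other points. They generate a
transitive group, and no two of them exchange the same pair of registers.

A \emph{word} is a list $(x_i)_{i\in I}$ of variables supported in register
$0$. It represents the function $w:Q\to E$ given by $w(j,i)=x_i(j,0)$. Each of
the following operations costs $O(|I|)$ new equations.
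\begin{itemize}
\item[(i)] We can add two words, prescribing the support of the sum. We can
also split a word into its restrictions to a subset of $Q$ and to the
complement, by prescribing disjoint supports for the two summands.
\item[(ii)] We can compose a word with a permutation of $I$, simply by
reordering the list.
\item[(iii)] We can compose a word with $\rho$, $\rho^{-1}$ or $\eta$. Suppose
that $x$ is supported in a register moved by $\pi_i$. Introduce $y$ and $z$
with $S(y)=\pi_iS(x)$, $S(z)=S(x)\cup S(y)$ and $x+y+z=0$. Then \eqref{inv} for
$z$ forces $y=x\circ\pi_i$. Three such moves, round one of the triangles of
registers $0,1,2$ and $0,1,3$, give the required map.
\end{itemize}

If $w$ has full support and $\gamma$ is a switch on bit $1$, or on a bit
$h>d$, we can now form $w\circ\gamma$: split off the part of $w$ on the points
moved by $\gamma$, apply (ii) or (iii) to it, and add the other part back. A
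switch on bit $h\le d$ is the conjugate of a switch on bit $1$ by
$\rho^{h-1}$. When we substitute this in Theorem~\ref{quoted}(b), the powers of
$\rho$ between consecutive switches collapse to $1$ or $\rho^{\pm1}$, since
$\rho^d=1$. So we can form $w\circ\alpha$, for any permutation $\alpha$, with
$O(t|I|)$ equations.

Start with a word $w$ of support $Q$. For each of the seven involutions
$\alpha$, form $w+w\circ\alpha$ and prescribe its support to be
$\{v:\alpha v\ne v\}$. The number of equations is $O(t2^{t-d})=O(2^{2d})$.

In any solution, $w$ is a proper $3$-colouring. Conversely, a proper colouring
$w$ gives values to all the variables, with the prescribed supports and
satisfying the equations. It remains to check \eqref{inv}. Each variable is
either supported in one register, or is a variable $z$ from (iii), which is
invariant under the involution $\pi_i$ used to define it. In all other cases, an
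involution which moves a point of the support moves it into a register disjoint
from the support. So \eqref{inv} holds.\qed
\end{proof}

\subsection{Subsets and subgroups}

For $a,b\in[k]$ define vectors in $\F_2^{3k}=\F_2^k\oplus\F_2^{2k}$ by
\[u_{ab}=(e_a,e_{a+b}),\qquad v_{ab}=(e_b,e_{a+b}).\]

\begin{prop}\label{sets}
From $\Phi$ one can compute an integer $k=O((M\log M)^{1/3})$ and, in time
$2^{O(k)}$, a set $\Omega$ whose size is a power of $2$, together with the
following proper subsets, whose intersection is a single element $0$:
\begin{itemize}
\item at most $k$ \emph{large sets};
\item twelve \emph{classes} of \emph{small sets}, of size $4$. The sets in a
class are indexed by distinct pairs $(a,b)\in[k]^2$, and any two of them meet
in $\{0\}$.
\end{itemize}
These have the following properties.
\begin{itemize}
\item[(a)] If $\Omega$ has an abelian group structure in which all the large and
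small sets are subgroups, then $\Phi$ is satisfiable.
\item[(b)] If $\Phi$ is satisfiable, then $\Omega$ has a vector space structure
in which all these sets are subspaces. Moreover, for each class there is a
linear map $\Omega\to\F_2^{3k}\otimes E$ taking each small set of the class
onto $v_{ab}\otimes E$, where $(a,b)$ is its index.
\end{itemize}
\end{prop}

\begin{proof}
Take the system of Lemma~\ref{system}. A \emph{port} is a pair consisting of an
equation and a variable $x$ in it; its support is $S(x)$. List the ports of
each variable in some order. A \emph{link} is a pair of consecutive ports in
one of these lists; its support is empty. Ports and links are called
\emph{points}. A \emph{line} consists either of the three ports of an equation,
or of a link and its two ports.

Lines of the first kind form one class. A link involves two equations, and an
equation is involved in at most six links. So we can divide the lines of the
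second kind greedily into eleven classes, in such a way that links in the same
class have no equation in common. Choose $k=O(|J|)$ such that $k\ge|J|+7$ and
there are at most $k^2$ points, and index the lines in each class by distinct
pairs.

Let $T=(\F_2^{3k}\otimes E)^{13}$ and $\Omega=E^J\times T$. Fix distinct
non-zero $\epsilon_1,\epsilon_2\in E$. The large sets are the following sets of
pairs $(\xi,\tau)\in\Omega$:
\begin{itemize}
\item $H_j$, for $j\in J$, defined by $\xi(j)=0$;
\item $\Delta_i$, for $i\in[5]$, defined by $\xi\circ\pi_i=\xi$;
\item $C_i$, for $i\in[2]$, on which $\xi$ is constant with value $0$ or
$\epsilon_i$.
\end{itemize}
Represent each point by a pair $(\xi,\tau)$, where $\xi$ is $\epsilon_1$ on the
support of the point and $0$ elsewhere, and the second coordinates $\tau$ are
distinct and non-zero. The small sets are the lines, each with the zero of
$\Omega$ added.

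\smallskip

(a) Suppose that we have such a group structure. Identify $T$ with the subgroup
$\bigcap_jH_j$. Each $H_j$ has index $4$, so comparing orders shows that
$\Omega/T\cong\prod_j\Omega/H_j$. Let $\Delta=\bigcap_i\Delta_i$. By
transitivity, $\Delta/T$ has order $4$. It has two subgroups $C_i/T$ of order
$2$, so we may identify it with $E$. Since $\Delta\cap H_j=T$, it maps
isomorphically to each $\Omega/H_j$.

We thus obtain a homomorphism $\omega\mapsto\bar\omega$ from $\Omega$ onto
$E^J$, such that $\bar\omega(j)=0$ if and only if $\omega\in H_j$, and $\Delta$
maps onto the constant functions. If $\omega\in\Delta_i$ and $j\in J$, then
subtracting a suitable element of $\Delta$ from $\omega$ gives an element of
$\Delta_i\cap H_j=\Delta_i\cap H_{\pi_ij}$. Hence
$\bar\omega(\pi_ij)=\bar\omega(j)$. So the image of each point has the
prescribed support and satisfies \eqref{inv}.

The sum of the elements of a subgroup of order $4$ lies in $2\Omega$, which
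maps to zero. So the images of the points of any line add up to zero. Links map
to zero, so all ports of a variable have the same image. These images form a
solution.

\smallskip

(b) Let $W$ be a direct sum of copies of $E$, one for each equation. Identify
the ports of an equation with the non-zero vectors in its copy, and each link
with the sum of its two ports. The points become distinct non-zero vectors, the
lines span planes, and the planes in any one class are independent.

Hence there is a linear map $\theta:W\to T$ whose $i$th component, for
$i\le12$, takes the plane with index $(a,b)$ in the $i$th class onto
$v_{ab}\otimes E$. We can choose the last component of $\theta$ to take
distinct non-zero values on the points: a random map does so with positive
probability, since $2^{6k}>(k^2+1)^2$.

Fix a solution. Represent each point $p$ afresh by $(\xi,\theta(p))$, where
$\xi$ is the value of the variable if $p$ is a port, and $\xi=0$ if $p$ is a
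link. Each line, with zero added, is now a subspace of $E^J\times T$. By
\eqref{inv}, and because no support is the whole of $J$, the old and new
representatives of $p$ lie in exactly the same large sets. So some permutation
of $\Omega$ fixes $0$, preserves every large set, and takes the old
representatives to the new ones. Pull back the vector space structure, and the
first twelve projections of $T$, along this permutation.\qed
\end{proof}

\section{Chordal graphs}\label{sec-chordal}

Here we prove the last sentence of Theorem~\ref{main}. Take the sets of
Proposition~\ref{sets}, and regard each large set as a class with just one
member.

For such a class $c$, let $U_c=\F_2$, and label its member by $1$. For a class
$c$ of small sets, let $U_c=\F_2^{3k}$, and label the member with index $(a,b)$
by $u_{ab}$. For $u\in U_c$, let $\Omega_c(u)$ be $\Omega$ if $u=0$, the member
labelled $u$ if there is one, and $\{0\}$ otherwise. Put
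\[U=\bigoplus_cU_c,\qquad\Omega(u)=\bigcap_c\Omega_c(u_c)\quad
\hbox{for }u=(u_c)\in U.\]
If some $|\Omega(u)|$ is not a power of $2$, then $\Phi$ is unsatisfiable by
Proposition~\ref{sets}(b), and we output two isolated vertices.

Otherwise, define a graph $X_0$ as follows. Start with a clique on $\Omega$.
For each non-zero $u\in U$, add $|\Omega|/|\Omega(u)|$ new cliques of size
$|\Omega(u)|$, each completely joined to $\Omega(u)$. The closed neighbourhood
of every new vertex is a clique, so $X_0$ is chordal. It has
$|U||\Omega|=2^{O(k)}$ vertices. We output $X=X_0[\,|X_0|^2]$.

\begin{prop}
If $X$ is a commuting graph, then $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
The blow-up $A$ of $\Omega$ is a maximal clique, so it is an abelian subgroup.
The blow-up $A_i$ of any large or small set $\Omega_i$ is the centralizer in
$A$ of a suitable vertex. The intersection $Z$ of these subgroups is the
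blow-up of $\{0\}$. So every intersection of subgroups $A_i/Z$ has the same
size as the corresponding intersection of sets $\Omega_i$. By inclusion and
exclusion, there is a bijection $A/Z\to\Omega$ taking each $A_i/Z$ to
$\Omega_i$. Now apply Proposition~\ref{sets}(a).\qed
\end{proof}

\begin{prop}\label{chordal-yes}
If $\Phi$ is satisfiable, then $X$ is the commuting graph of a $2$-group of
class~$2$.
\end{prop}

\begin{proof}
Use the vector space structure of Proposition~\ref{sets}(b), and let
$K_c=\sum_{u\in U_c}u\otimes\Omega_c(u)$. We claim that $u\otimes\omega\in K_c$
if and only if $\omega\in\Omega_c(u)$.

This is clear for a large set. For a class of small sets, suppose that
\[0\ne u\otimes\omega=\sum_{(a,b)\in P}u_{ab}\otimes\omega_{ab},\]
where $\omega_{ab}$ is a non-zero element of the set with index $(a,b)$. Apply
the linear map of Proposition~\ref{sets}(b), which takes $\omega_{ab}$ to
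$v_{ab}\otimes\epsilon_{ab}$ with $\epsilon_{ab}\ne0$, and then project. We find
that each of
\[\sum_Pe_a\otimes e_b\otimes\epsilon_{ab},\qquad
\sum_Pe_{a+b}\otimes e_b\otimes\epsilon_{ab},\qquad
\sum_Pe_a\otimes e_{a+b}\otimes\epsilon_{ab}\]
is the tensor product of a vector in the first factor with a vector in the
other two. So, viewed as a matrix with entries in $E$, each has a rectangle as
its support. There is no cancellation in these sums. The first shows that
$P=P_1\times P_2$. The second shows that $P_1+b$ is independent of $b\in P_2$,
and the third that $a+P_2$ is independent of $a\in P_1$. Thus $|P|=1$, and the
claim follows.

Let $K=\bigoplus_cK_c\le U\otimes\Omega$, so that $u\otimes\omega\in K$ if and
only if $\omega\in\Omega(u)$. Define an alternating map on $U\oplus\Omega$ by
\[\beta((u,\omega),(u',\omega'))=
(u\wedge u',\ u\otimes\omega'+u'\otimes\omega+K).\]
It vanishes only if $u=0$, $u'=0$ or $u=u'$. When $u'=0$ it vanishes if and only
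if $\omega'\in\Omega(u)$, and when $u=u'$ if and only if
$\omega+\omega'\in\Omega(u)$. Hence $\Gamma(\beta)\cong X_0$, and
Lemma~\ref{group} applies.\qed
\end{proof}

\section{Cographs}\label{sec-cograph}

In a cograph we cannot display the sets as intersections of centralizers.
Instead, there will be one centralizer for each element of $\Omega$, whose shape
records the sets containing that element. We shall show that, in any group with
this commuting graph, these centralizers are naturally indexed by a vector
space, and that each recorded feature is a linear condition on the index.

\subsection{The building blocks}

For a graph $H$ on $[m]$, let $\Gamma_H$ be the graph on $\F_2^m$ in which
$y\sim y'$ when $y_iy'_j+y_jy'_i=0$ for every non-edge $\{i,j\}$ of $H$. We
identify the vertices of $H$ with the standard basis vectors.

\begin{lemma}\label{graphmap}
Adding a dominating vertex to $H$ replaces $\Gamma_H$ by $\Gamma_H[2]$. If $H$
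is the disjoint union of $H_1$ and $H_2$, then $\Gamma_H-0$ is the disjoint
union of $\Gamma_{H_1}-0$, $\Gamma_{H_2}-0$ and isolated vertices. In
particular, if $H$ is trivially perfect then so is $\Gamma_H$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, write $y=(y_1,y_2)$ and
$y'=(y_1',y_2')$. The non-edges between $H_1$ and $H_2$ impose the condition
$y_1\otimes y_2'=y_1'\otimes y_2$. If $y_1\ne0$ and $y_2=0$, this says that
$y_2'=0$, and similarly with the two sides exchanged. If $y_1$ and $y_2$ are
both non-zero, it says that $y'\in\{0,y\}$. The last statement follows by
induction.\qed
\end{proof}

Take the sets of Proposition~\ref{sets}, and count $\Omega$ itself as one more
large set. Let $r=13k+1$. We arrange the sets in an $r\times r$ array
$(\Omega_{ab})$. The small set of class $i$ with index $(a,b)$ goes in position
$(a,(i-1)k+b)$, the $i$th large set goes in position $(i,12k+i)$, and all other
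entries are $\{0\}$. Each row and each column contains at most one large set,
and a non-zero element of $\Omega$ lies in at most one entry of each column.

Put $t=2\lceil\log2r\rceil+1$ and $s=4t+1$. Choose $2r$ distinct binary strings
of length $\lceil\log2r\rceil$. For the $i$th, form $\epsilon^i\in\{0,1\}^t$ by
writing $1$, then the string, then its complement. For any $i\ne j$ there is
then an $h$ with $\epsilon^i_h=1$ and $\epsilon^j_h=0$. Let
\[g^i_h=s-2h+2\epsilon^i_h,\qquad\hbox{so that}\qquad
s=g^i_1\ge g^i_2\ge\cdots\ge g^i_t\ge2t+1.\]
The \emph{block} $B_i$ is the graph on $[s]$ obtained by joining each of $2h-1$
and $2h$ to all other vertices in $[g^i_h]$, for $h\in[t]$. It consists of the
clique $[2t]$ and an independent set whose neighbourhoods are nested, so it is
trivially perfect.

\begin{lemma}\label{block}
Let $y$ be a non-zero vertex of $\Gamma_{B_i}$, with last non-zero coordinate in
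position $v$. If $v\in\{2h-1,2h\}$ with $h\le t$, then $\dim\bar N(y)=g^i_h$. If
$v>2t$, then $\dim\bar N(y)\le2t+1$.
\end{lemma}

\begin{proof}
In the first case, every vertex in $[v]$ is joined to all other vertices of
$[g^i_h]$, and the non-edges $\{v,j\}$ with $j>g^i_h$ force $y'_j=0$ for any
$y'\sim y$. So $\bar N(y)$ is spanned by $[g^i_h]$. In the second case, any
$y'\sim y$ with $y'_v=0$ has $y'_j=0$ for all $j>2t$.\qed
\end{proof}

\subsection{The graph}

Let $H_*$ consist of disjoint copies of $B_1,\ldots,B_{2r}$ and further
vertices $z_a,p_a$ for $a\in[r]$, where $z_a$ is joined to $p_a$ and to all of
$B_a$. It has $m=2r(s+1)$ vertices. Put
\[\ell=\log|\Omega|+8m+5,\qquad q=2^\ell,\qquad c=8s+10,\]
and let $F$ be a set of size $q$ containing $\Omega$.

For $\mu\in F\setminus\{0\}$, obtain $H_\mu$ from $H_*$ by joining $z_a$ to all
of $B_{r+b}$ whenever $\mu\in\Omega_{ab}$. Each block is joined to at most one
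$z_a$, so $H_\mu$ is trivially perfect. Note that $H_\mu=H_*$ for
$\mu\notin\Omega$. Let $H_0$ be the complete graph on the same vertices.

Let $R$ be a space of dimension $m+1$, and $U=R\oplus\F_2^m$. For
$\mu\in F\cup\{*\}$, let $\Gamma_\mu$ be the graph on $U$ in which two vectors
are related by $\sim$ when their second coordinates are so related in
$\Gamma_{H_\mu}$. The graph $X_0$ consists of a dominating vertex $0$ and the
disjoint union of
\begin{itemize}
\item[(1)] a clique of size $q^{c+1}-1$;
\item[(2)] a copy of $\Gamma_\mu-0$ for each $\mu\in F$;
\item[(3)] $q^{c+1}-q$ cliques of size $|R|-1$;
\item[(4)] enough isolated vertices to bring the total to $|U|q^{c+1}$.
\end{itemize}
We output $X=X_0[\,|X_0|^2]$. By Lemma~\ref{graphmap}, it is trivially perfect.
Since $s=O(\log k)$ and $\ell=O(sk)$, we have
\[\log|X|=O(c\ell)=O(k\log^2k)=O(M^{1/3}\log^{7/3}M),\]
and $X$ can be written down in time polynomial in its size. It remains to prove
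parts (b) and (c) of Theorem~\ref{main}.

\subsection{From a group to a satisfying assignment}

Let $x_i$ denote the first vertex of the block $B_i$.

\begin{lemma}\label{rigid}
Let $\mu\in F$, and let $f$ be a permutation of $U$ such that $x\sim y$ in
$\Gamma_*$ implies $f(x)\sim f(y)$ in $\Gamma_\mu$. Then
$f(z_a)\sim f(x_{r+b})$ in $\Gamma_\mu$ if and only if $\mu\in\Omega_{ab}$.
\end{lemma}

\begin{proof}
This is trivial for $\mu=0$, so assume that $\mu\ne0$. Write
$|\bar N(x)|=2^{d(x)}|R|$ in $\Gamma_\mu$, and define $d_*$ similarly in
$\Gamma_*$. Then $d(f(x))\ge d_*(x)$. Let $R_j=R+\langle z_a\rangle$ if $z_a$ is
joined to $B_j$ in $H_\mu$, and $R_j=R$ if there is no such $z_a$. Put
$W_j=R_j+\langle B_j\rangle$. Lemma~\ref{graphmap} gives the following facts,
and their analogues for $\Gamma_*$.
\begin{itemize}
\item If $x\in R$ then $d(x)=m$, and if $x\in R+z_a$ then $s+2\le d(x)<m$.
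\item If $x\in W_j\setminus R_j$, then $\bar N(x)\subseteq W_j$. Moreover
$d(x)$ is the dimension in Lemma~\ref{block} for the $B_j$-component of $x$,
increased by $1$ if $R_j\ne R$. In particular $d(x)\le s+1$.
\item All other vectors have $d(x)\le2$.
\end{itemize}
It follows that $f$ preserves both $R$ and $\bigcup_a(R+z_a)$.

Fix $i$. As $d_*(x_i)\ge s$, we have $f(x_i)\in W_j\setminus R_j$ for some $j$.
In $\Gamma_*$ the closed neighbourhood of $x_i$ contains $R+\langle B_i\rangle$,
so $f$ maps this space into $W_j$. Suppose that $j\ne i$, and choose $h$ with
$\epsilon^i_h=1$ and $\epsilon^j_h=0$. By Lemma~\ref{block}, at least
$2^{2h}|R|$ vectors in $R+\langle B_i\rangle$ have $d_*\ge s-2h+2$. But a vector
in $W_j$ with $d\ge s-2h+2$ lies in the span of $R_j$ and the first $2h-2$
vertices of $B_j$, and this span has size at most $2^{2h-1}|R|$. This
contradiction shows that $f(x_i)\in W_i\setminus R_i$ for all $i$.

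Now $f(z_a)$ lies in some $R+z_{a'}$ and is adjacent to $f(x_a)$, so $a'=a$.
Finally, a vector in $R+z_a$ is adjacent to a vector in
$W_{r+b}\setminus R_{r+b}$ exactly when $z_a$ is joined to $B_{r+b}$ in
$H_\mu$.\qed
\end{proof}

\begin{prop}\label{cograph-no}
If $X$ is the commuting graph of a group $G$, then $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
The centre $Z$ of $G$ is the blow-up of the vertex $0$. Each component of $X-Z$
has a vertex joined to all its other vertices, so its union with $Z$ is a
centralizer. The images of these subgroups in the $2$-group $V=G/Z$ will be
called \emph{parts}. They cover $V$ and intersect trivially in pairs. Parts of
types (1), (2), (3) and (4) have orders $q^{c+1}>|U|>|R|>2$ respectively. By
Lemma~\ref{partition}, $V$ is elementary abelian. So commutation induces an
alternating bilinear map $\beta$ from $V\times V$ to an elementary abelian
subgroup of $Z$.

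Let $A$ be the part of type (1), and $V_\mu$ the part of type (2) corresponding
to $\mu$. Then $\beta$ vanishes on $A$ and on $V_0$, and $V=V_0\oplus A$. Each
$V_\mu$ is a complement to $A$, so it has the form $\{x+\phi x:x\in V_0\}$ for a
unique linear map $\phi=\phi_\mu:V_0\to A$. For any linear map $\phi:V_0\to A$,
the alternating map on $V_0$ given by
\[\beta_\phi(x,y)=\beta(x+\phi x,y+\phi y)=\beta(x,\phi y)+\beta(\phi x,y)\]
depends linearly on $\phi$. Cancelling the blow-up by $|Z|$, we have
$\Gamma(\beta_{\phi_\mu})\cong\Gamma_\mu$.

We claim that $\Lambda=\{\phi_\mu:\mu\in F\}$ is a vector space. For
$\phi,\phi'\in\Lambda$, the radicals of $\beta_\phi$ and $\beta_{\phi'}$ have
dimension at least $m+1$ in the space $V_0$ of dimension $2m+1$. So they share
a non-zero vector $x$, which lies in the radical of $\beta_\psi$, where
$\psi=\phi+\phi'$. Therefore $\{y+\psi y:y\in V_0\}$ is contained in the part
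containing $x+\psi x$. This part is not $A$ and has order at least $|U|$, so it
has type (2). Hence $\psi\in\Lambda$, as claimed.

Apply Lemma~\ref{fourier} to the $P=|U|^2$ subspaces
\[L_{x,y}=\{\phi\in\Lambda:\beta_\phi(x,y)=0\}\qquad(x,y\in V_0),\]
with $\Lambda'=\{\phi_\mu:\mu\notin\Omega\}$. The hypotheses hold because
$q/|\Omega|=2^{8m+5}=2P^2$, and $\Gamma(\beta_\phi)\cong\Gamma_*$ for all
$\phi\in\Lambda'$. We obtain $\phi_*\in\Lambda'$ such that every edge of
$\Gamma(\beta_{\phi_*})$ is an edge of $\Gamma(\beta_\phi)$ for all
$\phi\in\Lambda$.

Fix an isomorphism $\iota:\Gamma_*\to\Gamma(\beta_{\phi_*})$. For each $\mu$,
composing $\iota$ with an isomorphism $\Gamma(\beta_{\phi_\mu})\to\Gamma_\mu$
gives a permutation to which Lemma~\ref{rigid} applies. So
\[\mu\in\Omega_{ab}\quad\hbox{if and only if}\quad
\phi_\mu\in L_{\iota(z_a),\,\iota(x_{r+b})}.\]
Thus, when $F$ is given the vector space structure of $\Lambda$, every
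$\Omega_{ab}$ is a subspace. Since $\Omega$ is one of these sets,
Proposition~\ref{sets}(a) applies.\qed
\end{proof}

\subsection{From a satisfying assignment to a group}

Suppose that $\Phi$ is satisfiable. Give $\Omega$ the structure of
Proposition~\ref{sets}(b), and identify $F$ with the field $\F_q$ in such a way
that $\Omega$ is an additive subgroup. Take $R$ to be an additive subgroup of
$F$ as well. Vectors are written as rows, and ranks of matrices are taken over
$F$.

For distinct vertices $i,j$ of $H_*$, the set of $\mu$ for which $i$ and $j$ are
adjacent in $H_\mu$ is $F$, $\{0\}$ or some $\Omega_{ab}$. Call this additive
subgroup $L_{ij}$. Let $K$ be the $\F_2$-space of alternating $m\times m$
matrices over $F$ whose $(i,j)$ entry lies in $L_{ij}$ for all $i\ne j$. For
$y,y'\in\F_2^m$, put $y\wedge y'=y^{\top}y'+y'^{\top}y$. Then
\begin{equation}\label{inK}
\mu(y\wedge y')\in K\quad\hbox{if and only if}\quad
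y\sim y'\hbox{ in }\Gamma_{H_\mu}.
\end{equation}

\begin{lemma}\label{condense}
There is an $m\times c$ matrix $\Theta$ over $F$ such that
\begin{itemize}
\item[(a)] $\rank(\kappa\Theta)\ge\min\{\rank\kappa,3\}$ for all $\kappa\in K$;
\item[(b)] $y\Theta$ and $y'\Theta$ are independent over $F$ for all distinct
non-zero $y,y'\in\F_2^m$.
\end{itemize}
\end{lemma}

\begin{proof}
A vertex of $H_*$ has at most $s+1$ neighbours. The entries in any row or
column of the array $(\Omega_{ab})$ have total $\F_2$-dimension at most
$\ell+2r\le2\ell$. Hence, for each $i$,
\[\sum_j\dim L_{ij}\le(s+1)\ell+2s\ell\le4s\ell,\]
so there are at most $q^{4s}$ possibilities for the $i$th row of a matrix in
$K$.

A symmetric matrix of rank $\rho$ is determined by $\rho$ independent rows and
their positions. Indeed, these rows span the row space and give the
corresponding columns; as those columns span the column space, a vector in the
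row space is determined by its entries in them. So $K$ contains at most
$(mq^{4s})^\rho\le q^{(4s+1)\rho}$ matrices of rank $\rho$. Also $\rho$ is even,
since the matrices are alternating.

Choose $\Theta$ uniformly at random. For $j<\rho$, the probability that $\rho$
independent uniform vectors in $F^c$ span a space of dimension at most $j$ is at
most $2^\rho q^{-(\rho-j)(c-j)}$: some $j$ of them must span a space containing
the rest. Take $j=1$ if $\rho=2$, and $j=2$ if $\rho\ge4$. In either case
$\rho-j\ge\rho/2$ and $c-j\ge8s+8$. So (a) fails with probability at most
\[\sum_{\rho\ge2}q^{(4s+1)\rho}\,2^\rho q^{-(4s+4)\rho}
=\sum_{\rho\ge2}(2/q^3)^\rho<\tfrac12.\]
Distinct non-zero vectors of $\F_2^m$ are independent over $F$, so (b) fails
with probability at most $4^m\cdot4q^{1-c}<\frac12$.\qed
\end{proof}

Fix such a matrix $\Theta$, and write $\bar y=y\Theta$. By (b), $\bar y\ne0$
whenever $y\ne0$.

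\begin{lemma}\label{lift}
Suppose that $y,y'\in\F_2^m$ and $w,w'\in F^c$ satisfy
$y^{\top}w'+y'^{\top}w\in K\Theta$. If $y,y'$ are dependent, then
$y^{\top}w'+y'^{\top}w=0$. If they are independent, then there is $\mu\in F$
with $w=\mu\bar y$, $w'=\mu\bar y'$ and $\mu(y\wedge y')\in K$.
\end{lemma}

\begin{proof}
Write the given matrix as $\kappa\Theta$ with $\kappa\in K$. Its rank is at most
$2$, so $\kappa$ has the same rank, by Lemma~\ref{condense}(a). Hence $\kappa$
has the same column space, which lies in the $F$-span of $y^{\top}$ and
$y'^{\top}$. Being alternating, $\kappa$ is therefore $\mu(y\wedge y')$ for some
$\mu\in F$. If $y,y'$ are dependent, this is zero. Otherwise the conclusion
follows from
$y^{\top}(w'+\mu\bar y')+y'^{\top}(w+\mu\bar y)=0$.\qed
\end{proof}

\begin{prop}\label{cograph-yes}
If $\Phi$ is satisfiable, then $X$ is the commuting graph of a $2$-group of
class~$2$.
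\end{prop}

\begin{proof}
Let $V=R\oplus\F_2^m\oplus F\oplus F^c$, a space of size $|U|q^{c+1}$. For
$g=(\sigma,y,\lambda,w)$ and $g'=(\sigma',y',\lambda',w')$ in $V$, let
$\beta(g,g')=(\beta_1,\beta_2,\beta_3)$, where
\begin{align*}
\beta_1&=\sigma\lambda'+\sigma'\lambda&&\in F,\\
\beta_2&=\sigma w'+\sigma'w+\lambda'\bar y+\lambda\bar y'&&\in F^c,\\
\beta_3&=y^{\top}w'+y'^{\top}w+K\Theta&&\in F^{m\times c}/K\Theta.
\end{align*}
This map is alternating and $\F_2$-bilinear. By Lemma~\ref{group}, it is enough
to show that $\Gamma(\beta)\cong X_0$. Consider the subspaces
\begin{align*}
A&=\{(0,0,\lambda,w):\lambda\in F,\ w\in F^c\},\\
V_\mu&=\{(\sigma,y,\mu\sigma,\mu\bar y):\sigma\in R,\ y\in\F_2^m\}
&&(\mu\in F),\\
Q_{\mu,e}&=\{(\sigma,0,\sigma\mu,\sigma e):\sigma\in R\}
&&(\mu\in F,\ 0\ne e\in F^c).
\end{align*}
Any two of them intersect trivially. The map $\beta$ vanishes on $A$ and on each
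$Q_{\mu,e}$. On $V_\mu$ we have $\beta_1=\beta_2=0$ and
$\beta_3=\mu(y\wedge y')\Theta+K\Theta$, so $V_\mu$ induces $\Gamma_\mu$, by
Lemma~\ref{lift} and \eqref{inK}. These subspaces account for the components
(1), (2) and (3) of $X_0-0$.

It remains to show that, if $g,g'$ are independent and $\beta(g,g')=0$, then
their span lies in one of these subspaces. We are free to change the basis of
this span, so there are three cases.

\smallskip

\emph{Case 1: $y$ and $y'$ are independent.} By Lemma~\ref{lift},
$w=\mu\bar y$ and $w'=\mu\bar y'$ for some $\mu$. Then $\beta_2=0$ becomes
$(\mu\sigma+\lambda)\bar y'+(\mu\sigma'+\lambda')\bar y=0$. By
Lemma~\ref{condense}(b) both coefficients vanish, so $g,g'\in V_\mu$.

\smallskip

\emph{Case 2: $y\ne0$ and $y'=0$.} Lemma~\ref{lift} gives $w'=0$, and
$\beta_2=0$ gives $\sigma'w=\lambda'\bar y$. If $\sigma'=0$, then $\lambda'=0$
and so $g'=0$, which is false. Put $\mu=\lambda'/\sigma'$. Then $w=\mu\bar y$,
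and $\beta_1=0$ gives $\lambda=\mu\sigma$. So $g,g'\in V_\mu$.

\smallskip

\emph{Case 3: $y=y'=0$.} Now $\sigma(\lambda',w')=\sigma'(\lambda,w)$. If
$\sigma=\sigma'=0$, then $g,g'\in A$. Otherwise there is a pair $(\mu,e)$ with
$(\lambda,w)=\sigma(\mu,e)$ and $(\lambda',w')=\sigma'(\mu,e)$. Then
$g,g'\in Q_{\mu,e}$ if $e\ne0$, and $g,g'\in V_\mu$ if $e=0$.\qed
\end{proof}

Propositions~\ref{cograph-no} and~\ref{cograph-yes} complete the proof of
Theorem~\ref{main}.

\section{Further remarks}\label{sec-end}

No hypothesis is needed to see that an algorithm which lists all the commuting
graphs cannot beat the bound of~\cite{ACMM}.

\begin{prop}
For $n=2^{9k}$, the number of non-isomorphic chordal commuting graphs on $n$
vertices is $2^{\Theta(\log^3n)}$.
\end{prop}

\begin{proof}
The upper bound holds for the number of groups of order $n$~\cite{MN}. For the
lower bound, apply the construction of Section~\ref{sec-chordal} to
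$\Omega=\F_2^k$, with no small sets and $2k$ large sets: the $k$ coordinate
hyperplanes, and $k$ arbitrary subspaces of dimension $\lfloor k/2\rfloor$.
There are at least $2^{k\lfloor k^2/4\rfloor}$ choices. By the proof of
Proposition~\ref{chordal-yes}, each gives a chordal commuting graph on $n$
vertices.

Mark $k$ vertices lying over a basis of $\Omega$; their common closed
neighbourhood is the blow-up of $\Omega$. Also mark, for each large set, one
outside vertex joined to precisely that set. The marked graph determines the
coordinates in $\Omega$, and hence the $k$ chosen subspaces. So at most
$n^{3k}=2^{27k^2}$ choices give isomorphic graphs.\qed
\end{proof}

The graphs of Section~\ref{sec-cograph} had to be chordal as well as cographs,
for a simple reason. The same observation, together with the work of Britnell
and Gill~\cite{BG}, settles Problem~1 of~\cite{ACMM}.

\begin{prop}
If $\Gamma(G)$ is a cograph, then it is chordal. A non-abelian simple group has
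chordal commuting graph if and only if it is $\PSL_2(2^a)$ with $a\ge2$, or
$\Sz(2^{2a+1})$ with $a\ge1$.
\end{prop}

\begin{proof}
If $x_1,x_2,x_3,x_4$ is an induced cycle, then $x_1,x_2,x_3,x_3x_4$ is an
induced path; and a longer induced cycle contains an induced path on four
vertices. This proves the first statement. The listed groups have commuting
graphs which are cographs~\cite{ACMM}, and hence chordal.

Conversely, chordal graphs are perfect. By~\cite[Theorem 1]{BG}, the only other
non-abelian simple groups with perfect commuting graph are $A_6$, $\PSL_3(4)$
and $\PSL_3(2)$. The first is not chordal~\cite{ACMM}, and it is a subgroup of
the second. In the third, the elementary transvections with off-diagonal entry
in positions $12,13,23,21,31,32$ induce a hexagon.\qed
\end{proof}

Under (H), our results determine the exponent of the recognition problem, but
not its exact running time. The reductions lose a factor $\log\log n$ in the
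exponent for chordal graphs and $(\log\log n)^7$ for cographs, and (H) itself
says nothing about factors of this size. We have not been able to settle the
following.

\begin{ques}
Can commuting graphs be recognised in time $2^{o(\log^3n)}$?
\end{ques}

\end{document}
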